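\documentclass[a4paper]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cS}{\mathcal S}\newcommand{\cG}{\mathcal G}\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}\newcommand{\cF}{\mathcal F}\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}\newcommand{\cK}{\mathcal K}\newcommand{\cT}{\mathcal T}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{mtheorem}[definition]{Main Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}

\title{The largest sets of $k$-spaces pairwise intersecting in at least a $t$-space, for every covering number}
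\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the largest sets of $k$-dimensional subspaces of $\mathbb F_q^n$ that pairwise intersect in dimension at least $t$ and have $t$-covering number at least $t+j$. For each $j$, the result holds for all $t$, for all but finitely many pairs $(k,q)$, and for all $n\geq 2k+C(j)$. If $q$ is large compared to $k$, we solve the problem for all $n$. The case $j=1$ is the Hilton--Milner problem for subspaces, and the case $j=k-t$ is the analogue of a problem of Erd\H{o}s and Lov\'asz.
\end{abstract}

\section{Introduction and preliminaries}

By the theorem of Erd\H{o}s, Ko and Rado \cite{EKR}, a largest intersecting family of $k$-subsets of a large set has a common element. Hilton and Milner \cite{HM} found the largest family without one. These are the first two cases of a general question: how large can an intersecting family be if no set of fewer than $\tau$ elements meets all its members? Erd\H{o}s and Lov\'asz \cite{EL} raised the case $\tau=k$. For large ground sets, Frankl \cite{Frankl} solved the case $\tau=3$, and Frankl, Ota and Tokushige \cite{FOT} treated $\tau=4$. As far as we know, the question for general $\tau$ is open, even when $k$ is large compared to $\tau$.

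We study this question for subspaces. Let $V=\mathbb F_q^n$. All dimensions are vector space dimensions, so a \emph{$k$-space} is a projective $(k-1)$-space of $\mathrm{PG}(n-1,q)$, and a \emph{point} is a $1$-space. The Gaussian coefficient $\qbin{a}{b}$ is the number of $b$-spaces in $\mathbb F_q^a$, and $[a]=\qbin a1$.

\begin{definition}
Let $t\geq1$. A set $\cS$ of subspaces is \emph{$t$-intersecting} if any two of its elements meet in dimension at least $t$. A \emph{$t$-cover} of $\cS$ is a subspace meeting every element of $\cS$ in dimension at least $t$. The \emph{$t$-covering number} $\tau_t(\cS)$ is the least dimension of a $t$-cover.
\end{definition}

Throughout, $d=k-t$. A nonempty $t$-intersecting set of $k$-spaces has $t\leq\tau_t\leq k$. For $1\leq j\leq d$, we ask for the largest such sets with $\tau_t\geq t+j$. Without the condition on $\tau_t$, the answer is classical.

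\begin{theorem}[\cite{FW}]\label{thm:FW}
Let $\cS$ be a $t$-intersecting set of $k$-spaces in $V$. If $n\geq 2k$, then $|\cS|\leq\qbin{n-t}{k-t}$. If $2k-t\leq n\leq 2k$, then $|\cS|\leq\qbin{2k-t}{k}$.
\end{theorem}

The second bound is attained by all $k$-spaces of a $(2k-t)$-space, and this set has $\tau_t=k$. So our question is only of interest for $n\geq 2k+1$.

The case $j=1$ was studied by Blokhuis \emph{et al.} \cite{BBC} for $t=1$, and by Cao, Lv, Wang and Zhou \cite{CLWZ} and D'haeseleer \cite{Dh} for general $t$. It was recently completed by Liu, Lv, Wang and Wen \cite{LLWW}. At the other end, Gong, Lv and Wang \cite{GLW} treated $t=1$, $j=d$, for $q$ large compared to $k$. For $d=2$, the large maximal sets were classified by De Boeck \cite{DB} when $k=3$, and by D'haeseleer, Longobardi, Riet and Storme \cite{DLRS} for larger $k$. The list in \cite{DLRS} was our starting point: its first example has $\tau_t=t$, the next eight have $\tau_t=t+1$, and the last has $\tau_t=t+2$. We determine the top of each of these classes for arbitrary $d$. Ihringer and Kupavskii \cite{IK} proved a general approximation theorem for large $t$-intersecting sets, but we know of no earlier exact result that covers all $j$.

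\begin{example}\label{ex}
Let $1\leq j\leq d$ and $n\geq 2k$.
\begin{itemize}
\item[$(i)$] \emph{Hilton--Milner type.} Take a $(k+j)$-space $M$ and a $t$-space $P\subset M$. The set $\cH_j$ consists of all $k$-spaces in $M$, and all $k$-spaces through $P$ that meet $M$ in dimension at least $t+j$.
\item[$(ii)$] \emph{Frankl type.} Take a $(t+2j)$-space $M$. The set $\cF_j$ consists of all $k$-spaces that meet $M$ in dimension at least $t+j$.
\end{itemize}
In particular, $\cH_d=\cF_d$ is the set of all $k$-spaces in a $(2k-t)$-space.
\end{example}

For $d=2$, the sets $\cH_1$ and $\cF_1$ are the generalized Hilton--Milner example and the star of \cite{DLRS}. Let $\Gamma_i=\qbin{n-t-i}{d-i}$ be the number of $k$-spaces through a $(t+i)$-space, with $\Gamma_{d+1}=0$. Then $\Gamma_{i+1}\leq q^{k-n}\Gamma_i$.

\begin{lemma}\label{lem:ex}
The sets $\cH_j$ and $\cF_j$ are $t$-intersecting, with $\tau_t=t+j$. Moreover,
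\[
|\cH_j|\geq(1-q^{2k-n})\qbin{d+j}{j}\Gamma_j,\qquad |\cF_j|\geq(1-q^{2k-n})\qbin{t+2j}{j}\Gamma_j .
\]
\end{lemma}
\begin{proof}
Let $G$ be a $(t+j)$-space of $M$, through $P$ in case $(i)$. By Grassmann's formula, both sets are $t$-intersecting and $G$ is a $t$-cover. If $\dim T<t+j$, then some subspace of codimension $j$ in $M$ meets $T$ in dimension less than $t$. In case $(i)$ it belongs to $\cH_j$. In case $(ii)$, since $n\geq2k$, it extends to an element of $\cF_j$ that has the same intersection with $T$.

Finally, $M/G$ has at most $q^k$ points. Hence at most $q^k\Gamma_{j+1}\leq q^{2k-n}\Gamma_j$ of the $k$-spaces through $G$ meet $M$ in more than $G$. Sum over $G$.
\end{proof}

Main Theorem \ref{main} states that the largest sets with $\tau_t\geq t+j$ are among $\cH_j$ and $\cF_j$, provided that $\max\{k,q\}\geq C(j)$ and $n\geq2k+C(j)$. It also shows that every other maximal set is smaller by a constant factor. For $q$ large compared to $k$ it covers all $n\geq2k+1$, with $\cF_d$ as a third candidate.

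Section \ref{sec:reduction} reduces the problem to counting the covers of dimension $t+j$, as was done for sets in \cite{Frankl}. We use the branching argument of \cite{EL,BBC} and the peeling procedure of Kupavskii and Zakharov \cite{KZ}, which was adapted to subspaces in \cite{IK}. Section \ref{sec:through} counts the covers through a fixed $t$-space. This is the main difficulty for small $q$, because branching loses a factor $(q/(q-1))^j$, and without the intersection property this loss really occurs. We recover it by splitting the set into clusters and projecting from a point common to two of them. Section \ref{sec:many} shows that a set with many covers is one of the examples, and Section \ref{sec:main} collects the results.

We end this section with some estimates. Put $\rho_b=\prod_{l=1}^b(1-q^{-l})^{-1}$. Then $1/\rho_b>\max\{1/4,\,1-2/q\}$ and
\[
[a]\leq\tfrac{q}{q-1}\,q^{a-1}\leq2q^{a-1},\qquad q^{b(a-b)}\leq\qbin ab\leq\rho_b\,q^{b(a-b)} .
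\]
For fixed $b$ and $q$, the last inequality is an asymptotic equality as $a\to\infty$.

\begin{lemma}\label{lem:random}
\begin{itemize}
\item[$a)$] Let $X\subseteq Y$, and let $B$ be a uniformly random subspace of $Y$ of given dimension. Then $\dim(B\cap X)>\max\{0,\dim B+\dim X-\dim Y\}$ with probability less than $\min\{3/4,2/q\}$.
\item[$b)$] Choose $v$ vectors independently, each uniformly from a coset of a subspace of dimension at least $v$. They are linearly independent with probability more than $1/4$.
\end{itemize}
\end{lemma}
\begin{proof}
In $b)$, the $l$-th vector lies in the span of the earlier ones with probability at most $q^{l-1-v}$. So the required probability is at least $1/\rho_v$. In $a)$ we may assume $\dim B+\dim X\leq\dim Y$, by duality. Choosing a basis of $B$ one vector at a time shows in the same way that $B\cap X=0$ with probability at least $1/\rho_{\dim B}$.
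\end{proof}

\section{Most elements of $\cS$ contain a cover of dimension $t+j$}\label{sec:reduction}

\begin{lemma}\label{lem:branch}
Let $T$ and $W$ be subspaces with $\dim(T\cap W)<t\leq\dim W$. There is a list of $[\dim W-t+1]$ subspaces of dimension $\dim T+1$ through $T$, such that every $U\supseteq T$ with $\dim(U\cap W)\geq t$ contains one of them.
\end{lemma}
\begin{proof}
Let $s=t-\dim(T\cap W)$. The space $(W+T)/T$ has dimension $\dim W-t+s$, and $U/T$ meets it in dimension at least $s$. So $U/T$ contains a point of any fixed subspace of $(W+T)/T$ of dimension $\dim W-t+1$.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $\cK$ be a $t$-intersecting set of $(t+h)$-spaces. There are $t$-intersecting sets $\cW_i$ of $(t+i)$-spaces, $0\leq i\leq h$, with $\cW_h\subseteq\cK$ and the following properties.
\begin{itemize}
\item[$a)$] Every element of $\cK$ contains an element of some $\cW_i$.
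\item[$b)$] If $T$ is a proper subspace of an element of $\cW_i$, then $\cW_i$ has a $t$-cover $W$ with $\dim W\leq t+i$ and $\dim(T\cap W)<t$.
\item[$c)$] $|\cW_i|\leq\qbin{t+i}{t}[i+1]^i\leq2^{i+2}q^{i(t+i)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\cT_h=\cK$. Suppose that $\cT_i$ is a $t$-intersecting set of subspaces of dimension at most $t+i$. As long as possible, replace an element of dimension $t+i$ by a proper subspace that is a $t$-cover of the current set. The set stays $t$-intersecting. When this stops, let $\cW_i$ consist of the elements of dimension $t+i$, and let $\cT_{i-1}$ consist of the others. This gives $a)$ and $b)$.

Every element of $\cW_i$ contains one of the $t$-spaces of a fixed element of $\cW_i$. By $b)$, we can now apply Lemma \ref{lem:branch} $i$ times, with at most $[i+1]$ choices each time. This gives $c)$.
\end{proof}

We call the sets $\cW_i$ the \emph{layers} of $\cK$. Adding elements to a set does not decrease its covering number, so it suffices to study maximal sets.

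\begin{notation}\label{not}
Let $1\leq j\leq d$ and $n\geq2k+1$. Let $\cS$ be a maximal $t$-intersecting set of $k$-spaces with $\tau_t(\cS)\geq t+j$, and let $\cG$ be its (possibly empty) set of $t$-covers of dimension $t+j$. Put
\[
u=\max\{d,t+j\},\qquad g=\qbin{u+j}{j}=\max\left\{\qbin{d+j}{j},\qbin{t+2j}{j}\right\}\geq q^{ju}.
\]
\end{notation}

\begin{lemma}\label{lem:G}\emph{[Using Notation \ref{not}]}
The set $\cG$ is $t$-intersecting. For each $(t+i)$-space $T$, $0\leq i\leq j$, there is a list of at most $[d+1]^{j-i}$ subspaces of dimension $t+j$, such that every element of $\cS\cup\cG$ through $T$ contains one of them.
\end{lemma}
\begin{proof}
Let $G,G'\in\cG$. Since $n\geq2k$, we can extend $G$ to a $k$-space $U$ with $U\cap G'=G\cap G'$. By maximality $U\in\cS$, so $\dim(G\cap G')\geq t$. The second statement follows by applying Lemma \ref{lem:branch} repeatedly with $W\in\cS$, since no subspace of dimension less than $t+j$ is a $t$-cover.
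\end{proof}

For $0\leq i\leq j$ we have $i(t+i)+(j-i)d\leq ju-i(j-i)$. So the layers of $\cS$, and also those of $\cG$, satisfy
\begin{equation}\label{eq:layer}
|\cW_i|\,[d+1]^{j-i}\leq2^{j+2}q^{ju-i(j-i)} .
\end{equation}

\begin{prop}\label{prop:reduction}\emph{[Using Notation \ref{not}]}
If $\cW_0,\dots,\cW_d$ are the layers of $\cS$, then
\[
|\cS|\leq\bigl(|\cG|+O_j(q^{2k-n})\,g\bigr)\Gamma_j+\sum_{i=j+1}^d|\cW_i|\,\Gamma_i .
\]
In particular, if $q^{2k+j-n}\leq1/4$, then $|\cS|\leq\bigl(|\cG|+O_j(q^{2k+j-n})\,g\bigr)\Gamma_j$.
\end{prop}
\begin{proof}
Consider the elements of $\cS$ that contain no element of $\cG$, and no element of a layer $\cW_i$ with $i>j$. By Lemma \ref{lem:G} and (\ref{eq:layer}), each contains one of $O_j(g)$ subspaces of dimension $t+j$ that are not $t$-covers. By Lemma \ref{lem:branch}, such a subspace lies in at most $[d+1]\Gamma_{j+1}\leq q^{2k-n}\Gamma_j$ elements of $\cS$. This proves the first inequality. For $i>j$, using $t+i\leq k$,
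\[
|\cW_i|\,\Gamma_i\leq2^{i+2}q^{j(t+j)}q^{(i-j)(t+i+j+k-n)}\,\Gamma_j\leq2^{j+2}\bigl(2q^{2k+j-n}\bigr)^{i-j}g\,\Gamma_j .
\]
Summing over $i$ gives the second inequality.
\end{proof}

\section{The covers through a fixed $t$-space}\label{sec:through}

Passing to the quotient by a $t$-space leads to the following problem.

\begin{definition}
Fix $\kappa\geq2$. A \emph{condition} is a pair $(W,s)$, where $s\geq1$ and $W$ is a subspace of dimension $\kappa+s-1$, called its \emph{support}. A subspace $B$ \emph{satisfies} it if $\dim(B\cap W)\geq s$. A \emph{system} is a nonempty set $\cC$ of conditions, and a \emph{solution} is a subspace satisfying all of them. The \emph{rank} $\sigma$ of $\cC$ is the least dimension of a solution, and the solutions of dimension $\sigma$ are called \emph{minimal}.

The system is \emph{linked} if $\dim(W\cap W')\geq\max\{s,s'\}$ for all $(W,s),(W',s')\in\cC$. It is \emph{flat} if its supports span a space of dimension at most $\kappa+\sigma-1$.
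\end{definition}

Every condition has $s\leq\sigma$. A subspace of dimension less than $\sigma$ violates some condition $(W,s)$. Applying Lemma \ref{lem:branch} repeatedly, with $s$ in place of $t$, we find that
\begin{equation}\label{eq:crude}
\text{every $h$-space lies in at most $[\kappa]^{\sigma-h}$ minimal solutions.}
\end{equation}

\begin{lemma}\label{lem:quot}\emph{[Using Notation \ref{not}]}
Let $P$ be a $t$-space contained in some element of $\cG$, and let $\kappa=d+1$. There is a linked system of rank $j$ in $V/P$ whose minimal solutions are the spaces $G/P$ with $P\subset G\in\cG$. If it is flat, then $\cS$ is contained in a set $\cH_j$.
\end{lemma}
\begin{proof}
For each $U\in\cS$ with $P\not\subseteq U$, take the condition $(\overline U,s)$ with $\overline U=(U+P)/P$ and $s=t-\dim(U\cap P)$. Indeed $\dim\overline U=\kappa+s-1$. For $G\supseteq P$ we have $\dim(G\cap U)=\dim((G/P)\cap\overline U)+t-s$. So the solutions correspond to the $t$-covers through $P$, and the rank is $j$. The system is linked because
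\[
\dim(\overline U\cap\overline{U'})\geq\dim(U\cap U')-\dim(U\cap U'\cap P)\geq\max\{s,s'\}.
\]
If it is flat, then all elements of $\cS$ not through $P$ lie in a $(k+j)$-space $M\supset P$. If $P\subset U\in\cS$, then $(U\cap M)/P$ is a solution, so $\dim(U\cap M)\geq t+j$.
\end{proof}

\subsection{$q$ is large}

\begin{prop}\label{prop:sysq}
For all $\sigma\geq1$ and $\varepsilon>0$, the following holds if $q$ is large enough in terms of $\sigma$ and $\varepsilon$. Every linked system of rank $\sigma$ with at least $\varepsilon q^{\sigma(\kappa-1)}$ minimal solutions is flat.
\end{prop}
\begin{proof}
We use induction on $\sigma$. If $\sigma=1$, then all supports have dimension $\kappa$, and two different supports would leave at most $[\kappa-1]\leq2q^{\kappa-2}$ minimal solutions.

Let $\sigma\geq2$, and fix a $\kappa$-space $W_0$ inside some support. Every solution meets $W_0$. Call a point of $W_0$ \emph{heavy} if it lies in at least $(\varepsilon/4)q^{(\sigma-1)(\kappa-1)}$ minimal solutions. By (\ref{eq:crude}), there are at least $\varepsilon2^{-\sigma}q^{\kappa-1}$ heavy points. For large $q$, they cannot be covered by $\sigma+2$ proper subspaces of $W_0$.

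For a heavy point $x$, define a system $\cC_x$ in the quotient by $x$. Replace $(W,s)$ by $((W+x)/x,s)$ if $x\not\subseteq W$, and by $(W/x,s-1)$ if $x\subseteq W$ and $s\geq2$. Discard it if $x\subseteq W$ and $s=1$. The solutions of $\cC_x$ correspond to the solutions of $\cC$ through $x$, so $\cC_x$ has rank $\sigma-1$. It is linked, since $\dim(W\cap W')$ drops only if $x\subseteq W\cap W'$, and then $s$ and $s'$ drop as well. By induction it is flat. Hence there is a space $M_x\supset x$, of dimension at most $\kappa+\sigma-1$, that contains the supports of all conditions that were not discarded.

Let $\cC'=\cC\setminus\{(W_0,1)\}$, which is nonempty as $\sigma\geq2$, and let $N$ be the span of its supports. Choose at most $\sigma+1$ conditions of $\cC'$ whose supports span either $N$ or a space of dimension at least $\kappa+\sigma$. Each of them is discarded only for points in a proper subspace of $W_0$. So the heavy points $x$ for which none of them is discarded span $W_0$. For these points, the chosen supports lie in $M_x$. It follows that they span $N$, that $N\subseteq M_x$, and that $\dim N\leq\kappa+\sigma-1$.

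If $\dim N=\kappa+\sigma-1$, then $N=M_x\supset x$ for all these points. So $W_0\subseteq N$, and $\cC$ is flat. Otherwise, every subspace of $N$ of dimension $\min\{\sigma-1,\dim N\}$ is a solution of $\cC'$. Since $\cC$ has rank $\sigma$, we must have $(W_0,1)\in\cC$. But then $W_0\cap N\neq0$, as $\cC$ is linked. Choosing the subspace through a point of $W_0\cap N$ gives a solution of $\cC$ of dimension less than $\sigma$, a contradiction.
\end{proof}

\subsection{$q$ is fixed and $\kappa$ is large}

We need two lemmas. The first is the subspace version of the sunflower lemma of Erd\H{o}s and Rado \cite{ER}; see also \cite{IKsun}. Subspaces are \emph{independent} if their sum is direct.

\begin{lemma}\label{lem:sun}
Given $q$, $e$ and $p$, every sufficiently long sequence of $e$-spaces over $\mathbb F_q$ has $p$ terms $D_1,\dots,D_p$ with a common subspace $K$ such that $D_1/K,\dots,D_p/K$ are independent.
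\end{lemma}
\begin{proof}
The case $e=0$ is trivial. Take a maximal independent collection of terms. If it has at least $p$ terms, take $K=0$. Otherwise every term meets its span, which has fewer than $q^{pe}$ points. So one point lies in a proportion at least $q^{-pe}$ of the terms. Pass to the quotient by this point and use induction on $e$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $\cC$ be a system of rank $\sigma$, and let $Q$ be a point of a subspace $S$. If no minimal solution contains $Q$, then $S$ contains at most $\qbin{\dim S-1}{\sigma}$ minimal solutions.
\end{lemma}
\begin{proof}
It suffices to show that projection from $Q$ is injective on minimal solutions. Suppose that $B+Q=B'+Q=Y$ for minimal solutions $B\neq B'$. Then $B''=(B\cap B')+Q$ is a hyperplane of $Y$. Let $(W,s)\in\cC$. If $\dim(Y\cap W)>s$, then every hyperplane of $Y$ satisfies this condition. Otherwise $Y\cap W=B\cap W=B'\cap W\subseteq B''$. So $B''$ is a minimal solution through $Q$, a contradiction.
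\end{proof}

\begin{prop}\label{prop:sysk}
For all $q$ and $\sigma$ there is a $\delta>0$ such that, for all large $\kappa$, every linked system of rank $\sigma$ with at least $(1-\delta)\qbin{\kappa+\sigma-1}{\sigma}$ minimal solutions is flat.
\end{prop}
\begin{proof}
Define the \emph{mass} of a set of $h$-spaces to be its size divided by $q^{h(\kappa-1)}$. If the proposition fails, there is a sequence of linked, non-flat systems $\cC$ of rank $\sigma$, with $\kappa\to\infty$, whose sets $\cB$ of minimal solutions have mass at least $\rho_\sigma-o(1)$. All objects below depend on the term of this sequence, and we pass to subsequences freely. Fix $\varepsilon>0$, small in terms of $q$ and $\sigma$.

The distance between subspaces $X$ and $Y$ is $\dim(X+Y)-\dim(X\cap Y)$. Two subspaces of dimension $\kappa+O(1)$ are \emph{near} if their distance is bounded, and \emph{far} if it tends to infinity.

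\medskip\noindent\textsc{Step 1.} \emph{Far subspaces contribute independently.}
Suppose that each of $X_1,\dots,X_h$ is far from $Z$, where $h\leq\sigma$. Then
\begin{equation}\label{eq:far}
\text{only $o(q^{h\kappa})$ independent tuples in $X_1\times\dots\times X_h$ have a span that meets $Z$ nontrivially.}
\end{equation}
Indeed, some vector $x_l$ of such a tuple lies in $X_l\cap(Z+\langle x_1,\dots,x_{l-1}\rangle)$, and this space has $o(q^\kappa)$ elements. The estimate is uniform over all $Z$ within a fixed distance of a given one.

Now let $N_1,\dots,N_r$ be pairwise far. If $B\cap N_1,\dots,B\cap N_r$ are not independent, take the first $i$ for which $N_i$ meets the sum of the earlier intersections nontrivially. That sum has a basis consisting of vectors of $N_1\cup\dots\cup N_{i-1}$. So by (\ref{eq:far}) and (\ref{eq:crude}), the elements $B\in\cB$ for which these intersections are not independent have mass $o(1)$.

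\medskip\noindent\textsc{Step 2.} \emph{Clusters.}
Every solution meets every support. By Step 1, no subsequence has $\sigma+1$ pairwise far supports. Choose a subsequence with pairwise far supports $W_1,\dots,W_r$, where $r$ is as large as possible. By maximality of $r$, there is a constant $R$ such that every support is within distance $R$ of some $W_i$. This gives a partition $\cC=\cC_1\cup\dots\cup\cC_r$.

Let $\sigma_i$ be the rank of $\cC_i$, which we may assume to be constant. A sum of solutions of the $\cC_i$ is a solution of $\cC$, so $\sum\sigma_i\geq\sigma$.

\medskip\noindent\textsc{Step 3.} \emph{Each cluster contains long chains of conditions.}
Let $N$ be near $W_i$, and let $p$ be a constant. We claim that there are conditions $(W^{(l)},s_l)\in\cC_i$, $1\leq l\leq p$, such that the spaces $N^{(0)}=N$ and $N^{(l)}=N^{(l-1)}\cap W^{(l)}$ satisfy
\begin{equation}\label{eq:fresh}
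\dim\bigl(N^{(l-1)}/N^{(l)}\bigr)\geq\sigma_i-s_l .
\end{equation}
Indeed, $N^{(l-1)}$ has dimension $\kappa-O(1)$, so it contains a $(\sigma_i-1)$-space $T$. Let $(W^{(l)},s_l)\in\cC_i$ be a condition violated by $T$. Then $T\cap W^{(l)}$ has codimension at least $\sigma_i-s_l$ in $T$.

\medskip\noindent\textsc{Step 4.} \emph{There is a space $N_i$ near $W_i$ such that $\dim(B\cap N_i)\geq\sigma_i$ for all $B\in\cB$ outside a set of mass $\varepsilon$.}
Every solution meets $W_i$. So it suffices to show the following, and to apply it $\sigma_i-1$ times. If $N$ is near $W_i$ and $1\leq h<\sigma_i$, then there is a space $N'\supseteq N$ near $W_i$ such that the $B\in\cB$ with $\dim(B\cap N)=\dim(B\cap N')=h$ have mass at most $\varepsilon/\sigma$.

Take $p$ conditions as in Step 3, and put $N'=N+\sum_lW^{(l)}$. For such a $B$, the $h$-space $B\cap N=B\cap N'$ satisfies all $p$ conditions. To count these $h$-spaces, choose $x_1,\dots,x_h\in N$ independently and uniformly. Let $E_l$ be the event that their images in $N/(N\cap W^{(l)})$ have rank at most $h-s_l$. If the vectors are linearly independent, $E_l$ says that their span satisfies the $l$-th condition.

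The events $E_1,\dots,E_{l-1}$ depend only on the vectors modulo $N^{(l-1)}$. Given these classes, the images in $N/(N\cap W^{(l)})$ are independent and uniform on cosets of a subspace of dimension at least $h-s_l+1$, by (\ref{eq:fresh}). By Lemma \ref{lem:random}$b)$, the conditional probability of $E_l$ is at most $3/4$. So a proportion at most $4(3/4)^p$ of the $h$-spaces of $N$ satisfy all $p$ conditions. By (\ref{eq:crude}), the solutions in question have mass $O((3/4)^p)$, with a constant that does not depend on $p$. Take $p$ large.

\medskip\noindent\textsc{Step 5.} \emph{Most solutions split.}
By Steps 1 and 4, outside a set of mass $r\varepsilon+o(1)$, every $B\in\cB$ has independent intersections $B_i=B\cap N_i$ with $\dim B_i\geq\sigma_i$. Such a $B$ exists and $\sum\sigma_i\geq\sigma$. Hence $\sum\sigma_i=\sigma$, and each such $B$ equals $B_1\oplus\dots\oplus B_r$ with $\dim B_i=\sigma_i$.

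Suppose that $B_i$ is not a solution of $\cC_i$, and fix a condition $(W,s)\in\cC_i$ that it violates. Then $B\cap W\not\subseteq B_i$, so $\bigoplus_{l\neq i}B_l$ meets $W+B_i$ nontrivially. There are $O(q^{\sigma_i\kappa})$ choices for $B_i$. For each of them, (\ref{eq:far}) leaves $o(q^{(\sigma-\sigma_i)\kappa})$ choices for the other summands. Therefore, if $\cB_i$ is the set of minimal solutions of $\cC_i$ contained in $N_i$, then
\begin{equation}\label{eq:prod}
\mathrm{mass}(\cB)\leq\prod_{i=1}^r\mathrm{mass}(\cB_i)+r\varepsilon+o(1).
\end{equation}

\medskip\noindent\textsc{Step 6.} \emph{There is a space $S_i$ of dimension at most $\kappa+\sigma_i-1$ that contains all elements of $\cB_i$ outside a set of mass $\varepsilon$. If $\dim S_i=\kappa+\sigma_i-1$, then $S_i$ contains a support.}
Put $N=N_i$, and let $p\geq2$ be a large constant. Take a much longer chain of conditions as in Step 3, and let $D_l\subseteq N^*$ be the annihilator of $N\cap W^{(l)}$. The dimensions of the $D_l$ are bounded independently of the length of the chain. By Lemma \ref{lem:sun}, we can select $p$ indices $l$ with the same value $s_l=s$, such that the spaces $D_l/K$ are independent and of the same dimension $b$, for some common subspace $K$.

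Inequality (\ref{eq:fresh}) says that $D_l$ has dimension at least $\sigma_i-s_l$ modulo the sum of all earlier spaces of the chain. For the second selected index, this sum contains $K$. Hence $b\geq\sigma_i-s$.

Let $S\subseteq N$ be the space annihilated by $K$. For each selected $l$, it contains $N\cap W^{(l)}$ with codimension $b$, and the map $S\to\bigoplus_lS/(N\cap W^{(l)})$ is surjective. Choose $x_1,\dots,x_{\sigma_i}\in N$ independently and uniformly, and condition on their classes modulo $S$. Their images in the $p$ spaces $N/(N\cap W^{(l)})$ are then all independent, and uniform on cosets of the $b$-spaces $S/(N\cap W^{(l)})$. For a basis of a solution, the images have rank at most $\sigma_i-s$ for every selected $l$.

If $b>\sigma_i-s$, this has probability at most $(3/4)^p$, by Lemma \ref{lem:random}$b)$. Then $\cB_i$ has mass at most $\varepsilon$ for large $p$, and we take $S_i=0$.

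Let $b=\sigma_i-s$, and suppose that one of the vectors is not in $S$. Apply Lemma \ref{lem:random}$b)$ to $b$ of the other vectors, modulo this one. For each selected $l$, the rank is at least $b+1$ with probability more than $1/4$. So the elements of $\cB_i$ not contained in $S$ have mass $O((3/4)^p)$, and we take $S_i=S$. Finally,
\[
\dim S=\dim(N\cap W^{(l)})+b\leq(\kappa+s-1)+(\sigma_i-s)=\kappa+\sigma_i-1,
\]
and equality forces $W^{(l)}\subseteq S$.

\medskip\noindent\textsc{Step 7.} \emph{All clusters but one are deficient.}
Let $\mu_i$ be the mass of the set of minimal solutions of $\cC_i$ in $S_i$. Then $\mu_i\leq\rho_{\sigma_i}$. Call $\cC_i$ \emph{deficient} if there are at most $\qbin{\kappa+\sigma_i-2}{\sigma_i}$ of these solutions. In that case
\[
\mu_i\leq\rho_{\sigma_i}q^{-\sigma_i}=\prod_{l=1}^{\sigma_i}(q-q^{1-l})^{-1}\leq1 .
\]
If $\cC_i$ is not deficient, then $\dim S_i=\kappa+\sigma_i-1$, so $S_i$ contains a support. Moreover, by Lemma \ref{lem:proj}, every point of $S_i$ lies in a minimal solution of $\cC_i$.

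Suppose that two clusters are not deficient. Since $\cC$ is linked, their spaces $S_i$ have a common point $Q$. Take minimal solutions through $Q$ for these two clusters, and arbitrary minimal solutions for the others. Their sum is a solution of $\cC$ of dimension less than $\sum\sigma_i=\sigma$, which is impossible. So for $r\geq2$ we have $\prod\mu_i\leq\rho_{\sigma-1}=(1-q^{-\sigma})\rho_\sigma$.

Let $r=1$. If $\dim S_1<\kappa+\sigma-1$, then $\mu_1\leq\rho_\sigma/2$. Otherwise, since $\cC$ is not flat, some condition $(W,s)$ has $\dim(W\cap S_1)\leq\kappa+s-2$. Lemma \ref{lem:random}$a)$ then gives $\mu_1\leq\frac34\rho_\sigma$.

By (\ref{eq:prod}) and Step 6, the mass of $\cB$ is in all cases at most $\max\{\frac34,1-q^{-\sigma}\}\rho_\sigma+O_\sigma(\varepsilon)+o(1)$. For small $\varepsilon$, this is a contradiction.
\end{proof}

The minimal solutions of a flat system lie in the span of its supports. Taking all $s=1$ in Propositions \ref{prop:sysq} and \ref{prop:sysk}, we obtain the following bound, which is sharp for $\sigma\leq\kappa$.

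\begin{corollary}
Fix $\sigma$. For all but finitely many pairs $(\kappa,q)$, a $1$-intersecting set of $\kappa$-spaces over $\mathbb F_q$ with $\tau_1=\sigma$ has at most $\qbin{\kappa+\sigma-1}{\sigma}$ covers of dimension $\sigma$.
\end{corollary}

\section{There are many covers of dimension $t+j$}\label{sec:many}

We now show that if $|\cG|$ is close to $g$, then $\cS$ is one of the sets in Example \ref{ex}.

\subsection{$q$ is large}

\begin{lemma}\label{lem:top}
Let $h\geq1$ and $\varepsilon>0$, and let $q$ be large in terms of $h$ and $\varepsilon$. Let $\cK$ be a $t$-intersecting set of $(t+h)$-spaces whose top layer satisfies $|\cW_h|\geq\varepsilon q^{h(t+h)}$. Then there is a $(t+2h)$-space $M$ that meets every $t$-cover of $\cK$ in dimension at least $t+h$.
\end{lemma}
\begin{proof}
Stop the count in Lemma \ref{lem:peel}$c)$ one step early. It shows that every element of $\cW_h$ contains one of at most $2^{h+1}q^{h(t+h)-h}$ subspaces of dimension $t+h-1$. So one of them, say $T$, lies in at least $\varepsilon2^{-h-1}q^h>[h]$ elements of $\cW_h$. These elements span a space $M$ of dimension at least $t+2h$.

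Let $W$ be a $t$-cover of $\cW_h$ with $\dim W\leq t+h$ and $\dim(W\cap T)<t$. One exists by Lemma \ref{lem:peel}$b)$. Then $\dim(W\cap T)=t-1$, and every element of $\cW_h$ through $T$ lies in $W+T$. As $\dim(W+T)\leq t+2h$, we find $\dim M=t+2h$ and $W\subseteq M$.

In particular, an element of $\cW_h$ that is not in $M$ contains a $t$-space of $T$. By the same count, there are at most $\qbin{t+h-1}{t}[h+1]^h\leq2^{h+2}q^{h(t+h)-t}$ such elements. So a proportion at least $\varepsilon/8$ of the $(t+h)$-spaces of $M$ belong to $\cK$. If a $t$-cover of $\cK$ met $M$ in dimension less than $t+h$, this proportion would be less than $2/q$, by Lemma \ref{lem:random}$a)$.
\end{proof}

\begin{prop}\label{prop:manyq}\emph{[Using Notation \ref{not}]}
Let $\varepsilon>0$, and let $q$ be large in terms of $j$ and $\varepsilon$. If $|\cG|\geq\varepsilon g$, then $\cS$ is contained in a set $\cH_j$ or $\cF_j$.
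\end{prop}
\begin{proof}
Let $\cW_0,\dots,\cW_j$ be the layers of $\cG$, and note that $|\cW_0|\leq1$. By Lemma \ref{lem:G} and (\ref{eq:layer}), only $O_j(q^{ju-1})$ elements of $\cG$ contain an element of a layer $\cW_i$ with $0<i<j$. This leaves two cases.

If at least $(\varepsilon/3)q^{ju}\geq(\varepsilon/3)q^{jd}$ elements of $\cG$ contain a common $t$-space, then $\cS$ is contained in a set $\cH_j$, by Lemma \ref{lem:quot} and Proposition \ref{prop:sysq}. Otherwise $|\cW_j|\geq(\varepsilon/3)q^{ju}\geq(\varepsilon/3)q^{j(t+j)}$. Every element of $\cS$ is a $t$-cover of $\cG$, so Lemma \ref{lem:top} shows that $\cS$ is contained in a set $\cF_j$.
\end{proof}

\subsection{$q$ is fixed and $k$ is large}

\begin{prop}\label{prop:manyk}\emph{[Using Notation \ref{not}]}
For all $q$ and $j$ there is a $\delta>0$ such that the following holds for all large $k$, uniformly in $t$ and $n$. If $|\cG|\geq(1-\delta)g$, then $\cS$ is contained in a set $\cH_j$ or $\cF_j$.
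\end{prop}
\begin{proof}
Otherwise there is a sequence of counterexamples with $k\to\infty$ and $|\cG|\geq(1-o(1))g$. As $u\geq k/2$, we have $g=(\rho_j+o(1))q^{ju}$.

Let $S$ be a subspace and $G\in\cG$. The \emph{upper part} of $G$ is $(G+S)/S$, and its \emph{lower part} is the annihilator of $G\cap S$ in $S^*$. The \emph{cell} $\cG(S,a,b)$ is the set of $G\in\cG$ whose upper and lower parts have dimensions $a$ and $b$. If it is nonempty, then $\dim S=t+j-a+b$. For $a,b\leq j$, choosing $G\cap S$ first and applying Lemma \ref{lem:G} gives
\begin{equation}\label{eq:cell}
|\cG(S,a,b)|\leq\qbin{t+j-a+b}{b}[d+1]^a=O(q^{(a+b)u}).
\end{equation}
Suppose that $G$ and $G'$ have independent upper parts, and independent lower parts of dimensions $b$ and $b'$. Then $G\cap G'\subseteq S$ and $(G\cap S)+(G'\cap S)=S$. Hence
\begin{equation}\label{eq:meet}
\dim(G\cap G')=\dim S-b-b' .
\end{equation}

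A \emph{flower} is a set of $3j+1$ elements of one cell whose upper parts are independent and whose lower parts are independent. By (\ref{eq:meet}), a cell containing a flower has $a+b\leq j$.

Consider a cell with $a,b\leq j$ and $a+b\geq1$ that contains no flower. Take a maximal subset of it with independent upper parts and independent lower parts. For every $G$ in the cell, the upper part of $G$ meets the sum of these upper parts, or the lower part of $G$ meets the sum of these lower parts. Both sums have $O(1)$ points. So the cell is covered by $O(1)$ cells $\cG(S',a-1,b)$ with $S$ a hyperplane of $S'$, and $\cG(S',a,b-1)$ with $S'$ a hyperplane of $S$.

For a fixed $G_0\in\cG$, the cells $\cG(G_0,h,h)$ with $h\leq j$ cover $\cG$. If no cell with $a+b=j$ contained a flower, repeated splitting would cover $\cG$ by $O(1)$ cells with $a+b<j$. This contradicts (\ref{eq:cell}). So some cell $\cG(S,a,b)$ with $a+b=j$ contains a flower, and $\dim S=t+2b$.

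Every $G'\in\cG$ lies in $\cG(S,a+h,b+h)$ for some integer $h$. Since $G'$ meets an element of the flower in dimension at least $t$, we have $\dim(G'\cap S)\geq t-a$, and so $h\leq j$. The upper part of $G'$ meets at most $a+h$ upper parts of the flower, and its lower part meets at most $b+h$ lower parts. As $a+b+2h\leq3j$, equation (\ref{eq:meet}) applies to $G'$ and some element of the flower. It gives $t-h\geq t$, so $h\leq0$. We distinguish three cases.

\medskip\noindent\textsc{Case 1.} $a,b\geq1$. By (\ref{eq:cell}), the cells with $h<0$ have size $o(q^{ju})$. The cell with $h=0$ has size at most
\[
\qbin{t+2b}{b}[d+1]^a\leq\rho_b\Bigl(\frac{q^{1-b}}{q-1}\Bigr)^aq^{b(t+j)+ad}\leq\rho_{j-1}q^{ju}.
\]
Since $\rho_{j-1}<\rho_j$, this is a contradiction.

\medskip\noindent\textsc{Case 2.} $b=0$. Then $h=0$ for every $G'$, so all elements of $\cG$ contain the $t$-space $S$. Now $|\cG|\leq[d+1]^j$ forces $d\to\infty$. Since $g\geq\qbin{d+j}{j}$, Lemma \ref{lem:quot} and Proposition \ref{prop:sysk} show that $\cS$ is contained in a set $\cH_j$.

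\medskip\noindent\textsc{Case 3.} $a=0$. Then $h=0$ for every $G'$, so all elements of $\cG$ lie in the $(t+2j)$-space $S$. Since $g\geq\qbin{t+2j}{j}$, more than three quarters of the $(t+j)$-spaces of $S$ are $t$-covers of $\cS$. By Lemma \ref{lem:random}$a)$, every element of $\cS$ meets $S$ in dimension at least $t+j$. So $\cS$ is contained in a set $\cF_j$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{mtheorem}\label{main}
For every $j\geq1$ there are constants $C=C(j)$ and $\delta=\delta(j)>0$, and for every $k$ there is a constant $q_0(k)$, with the following property. Let $t\geq1$ and $k\geq t+j$, and suppose that one of the following holds:
\begin{itemize}
\item[$a)$] $q\geq C$ and $n\geq2k+j+1$;
\item[$b)$] $q$ is arbitrary, $k\geq C$ and $n\geq2k+C$;
\item[$c)$] $q\geq q_0(k)$ and $n\geq2k+1$.
\end{itemize}
Let $L=\max\{|\cH_j|,|\cF_j|\}$ in cases $a)$ and $b)$, and let $L=\max\{|\cH_j|,|\cF_j|,|\cF_{k-t}|\}$ in case $c)$.

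Then every $t$-intersecting set $\cS$ of $k$-spaces in $\mathbb F_q^n$ with $\tau_t(\cS)\geq t+j$ has $|\cS|\leq L$, and this bound is attained. If $|\cS|>(1-\delta)L$, then $\cS$ is contained in one of the sets that appear in the definition of $L$.
\end{mtheorem}
\begin{proof}
The bound is attained by Lemma \ref{lem:ex}, and the last statement implies that it holds. To prove that statement, we may assume that $\cS$ is maximal and not contained in any of the listed sets. We use Notation \ref{not}. By Lemma \ref{lem:ex}, $L\geq(1-q^{2k-n})g\Gamma_j$.

\begin{itemize}
\item[$a)$] If $q\geq q_1(j)$, then Proposition \ref{prop:manyq} gives $|\cG|<g/4$. Proposition \ref{prop:reduction} gives $|\cS|\leq(1/4+O_j(1/q))g\Gamma_j$, which is at most $L/2$ if $q_1(j)$ is large enough.

\item[$b)$] By $a)$, only the finitely many $q<q_1(j)$ remain. For these, Proposition \ref{prop:manyk} gives $|\cG|\leq(1-\delta')g$ for large $k$, with $\delta'=\delta'(j)>0$. By Proposition \ref{prop:reduction}, $|\cS|\leq(1-\delta'+O_j(2^{j-C}))g\Gamma_j$. For large $C$ this is at most $(1-\delta'/2)L$.

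\item[$c)$] By $a)$, we may assume that $2k+1\leq n\leq2k+j$. So there are finitely many triples $(t,j,n)$; we fix one and let $q\to\infty$. Proposition \ref{prop:manyq} gives $|\cG|=o(g)$. Let $\cW_0,\dots,\cW_d$ be the layers of $\cS$. Since $\cS$ is not contained in a set $\cF_d$, Lemma \ref{lem:top} gives $|\cW_d|=o(q^{dk})$.

Put $e_i=i(t+i)+(d-i)(n-k)$. Then $|\cW_i|\Gamma_i=O(q^{e_i})$. We also have $q^{e_j}\leq g\Gamma_j\leq2L$ and $q^{e_d}=q^{dk}\leq|\cF_d|\leq L$. As $e_i$ is strictly convex in $i$, the layers with $j<i<d$ contribute $o(L)$. The first inequality of Proposition \ref{prop:reduction} now gives $|\cS|=o(L)$.
\end{itemize}
So the statement holds with $\delta=\min\{1/2,\delta'/2\}$.
\end{proof}

\begin{remark}
Let $n\geq2k+j+1$. Compare Lemma \ref{lem:ex} with the bounds $|\cF_j|\leq\qbin{t+2j}{j}\Gamma_j$ and $|\cH_j|\leq\qbin{d+j}{j}\Gamma_j+\qbin{k+j}{j}$. We find that $\cH_j$ is the larger example if $k>2t+j$, and that $\cF_j$ is the larger one if $t+j<k<2t+j$.

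The third example in $c)$ is needed. If $t\geq d>j$, $n<2k+j$ and $q$ is large, then $\cF_d$ is larger than both others, because $e_d-e_j=(d-j)(2k+j-n)>0$. So the condition on $n$ in $a)$ can be improved by at most one.
\end{remark}

\begin{remark}
Case $c)$ and Theorem \ref{thm:FW} determine the maximum for all $n$, $t$ and $j$ when $q$ is large compared to $k$. Outside case $c)$, our proof leaves open, for each $j$, finitely many pairs $(k,q)$ and a bounded range of values of $n-2k$. We have not computed $C(j)$, and for $j=1$ the result of \cite{LLWW} has no such exceptions. We conjecture that the maximum equals $\max\{|\cH_j|,|\cF_j|,|\cF_{k-t}|\}$ for all $q$ and all $n\geq2k+1$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBC} A. Blokhuis, A.E. Brouwer, A. Chowdhury, P. Frankl, T. Mussche, B. Patk\'os and T. Sz\H{o}nyi, A Hilton--Milner theorem for vector spaces, \emph{Electron. J. Combin.} 17 (2010), R71.
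\bibitem{CLWZ} M. Cao, B. Lv, K. Wang and S. Zhou, Nontrivial $t$-intersecting families for vector spaces, \emph{SIAM J. Discrete Math.} 36 (2022), 1823--1847.
\bibitem{DB} M. De Boeck, The largest Erd\H{o}s--Ko--Rado sets of planes in finite projective and polar spaces, \emph{Des. Codes Cryptogr.} 72 (2014), 77--117.
\bibitem{Dh} J. D'haeseleer, Hilton--Milner results in projective and affine spaces, \emph{Adv. Geom.} 23 (2023), 1--24.
\bibitem{DLRS} J. D'haeseleer, G. Longobardi, A.-E. Riet and L. Storme, Maximal sets of $k$-spaces pairwise intersecting in at least a $(k-2)$-space, \emph{Electron. J. Combin.} 29(1) (2022), P1.58.
\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford (2)} 12 (1961), 313--320.
\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, Problems and results on $3$-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.
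\bibitem{ER} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.
\bibitem{Frankl} P. Frankl, On intersecting families of finite sets, \emph{Bull. Austral. Math. Soc.} 21 (1980), 363--372.
\bibitem{FOT} P. Frankl, K. Ota and N. Tokushige, Uniform intersecting families with covering number four, \emph{J. Combin. Theory Ser. A} 71 (1995), 127--145.
\bibitem{FW} P. Frankl and R.M. Wilson, The Erd\H{o}s--Ko--Rado theorem for vector spaces, \emph{J. Combin. Theory Ser. A} 43 (1986), 228--236.
\bibitem{GLW} C. Gong, B. Lv and K. Wang, Intersecting families of vector spaces with maximum covering number, preprint.
\bibitem{HM} A.J.W. Hilton and E.C. Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford (2)} 18 (1967), 369--384.
\bibitem{IKsun} F. Ihringer and A. Kupavskii, The Erd\H{o}s--Rado sunflower problem for vector spaces, \emph{Finite Fields Appl.} 110 (2026), 102746.
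\bibitem{IK} F. Ihringer and A. Kupavskii, Structure of $t$-intersecting families of vector spaces, arXiv:2605.02698.
\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024), 109653.
\bibitem{LLWW} D. Liu, B. Lv, K. Wang and J. Wen, The complete nontrivial-intersection theorem for vector spaces, arXiv:2610.04270.
\end{thebibliography}
\end{document}
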